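\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{A short proof of the existence of strong $L^q$-solutions to the Navier-Stokes system around a moving rigid body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the 3D Navier-Stokes flow outside a rigid body with prescribed time-dependent translation and rotation.
Asami and Hishida proved that a unique strong $L^q$-solution exists locally in time if $(1+|x|)u_0\in L^q$ with $q>3$.
We give a short proof of their theorem.
In weighted spaces, a change of variables conjugates the generalized Oseen evolution operator to an evolution operator of parabolic type, and the classical Fujita-Kato argument then applies.
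The proof also gives weighted estimates and continuity in time of the second derivatives of the solution.
\end{abstract}

\section{Introduction}

A rigid body moves in a prescribed way through a viscous incompressible fluid which occupies the rest of $\R^3$.
Seen from the body, the fluid fills a fixed exterior domain $D$, which we take to be of class $C^{1,1}$.
Let $\eta(t)$ and $\omega(t)$ be the translational and angular velocities of the body, and write
\[
V(x,t)=\eta(t)+\omega(t)\times x,\qquad [u,v]=u\cdot\nabla v-v\cdot\nabla u,
\]
so that $[V,u]=(\eta+\omega\times x)\cdot\nabla u-\omega\times u$.
The velocity $u$ and the pressure $p$ satisfy
\begin{equation}
\begin{split}
&\partial_tu+u\cdot\nabla u=\Delta u+[V,u]-\nabla p,\qquad \operatorname{div}u=0\quad\mbox{in $D\times(0,\infty)$},\\
&u|_{\partial D}=V,\qquad \lim_{|x|\to\infty}u=0,\qquad u(\cdot,0)=u_0.
\end{split}
\label{ns}
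\end{equation}

Since $V$ is unbounded, the drift is not a perturbation of the Laplacian, and even for constant $\omega\neq0$ the linearized semigroup fails to be analytic \cite{FN07,Hi99}.
For constant rotation, mild solutions were obtained by Hishida \cite{Hi99} in $L^2$ and by Geissert, Heck and Hieber \cite{GHH06} in $L^q$, and strong $L^2$-solutions by Galdi and Silvestre \cite{GS05}.
For time-dependent motions, Hansel and Rhandi \cite{HR14} constructed the evolution operator $T(t,s)$ of the linearized system and, with it, mild $L^q$-solutions; see also \cite{Hi20}.

Asami and Hishida \cite[Theorem 2.5]{AH} then showed that the solution is of class $C^1$ in time with values in $L^q(D)$ if $q>3$ and $\rho u_0\in L^q(D)$, where
\[
\rho(x)=1+|x|.
\]
Their proof goes back to the parametrix of \cite{HR14}, in which a whole space problem and an interior problem are glued by cut-offs and Bogovskii operators.
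They estimate its iterates in weighted spaces and in domains of fractional powers of the Stokes operator, and differentiate the Duhamel term piece by piece, for forces carrying the weight $\rho^2$.
Asami \cite{As} has recently developed the weighted estimates globally in time.

The purpose of this paper is to prove the theorem of Asami and Hishida without these constructions.
We subtract from $V$ a compactly supported solenoidal field which agrees with it near the body.
The flow of the difference preserves $D$, and transport of vector fields by this flow gives isomorphisms $S(t)$ of the weighted solenoidal space.
The substitution $v=S(t)w$ removes the unbounded drift.
The new generator is similar to a lower order perturbation of the Stokes operator, so it inherits the resolvent estimate, and its domain does not depend on $t$.
Hence
\begin{equation}
T(t,s)=S(t)U(t,s)S(s)^{-1},
\label{conj}
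\end{equation}
where $U(t,s)$ is of parabolic type.
Differentiating $S(t)w$ in time costs one spatial derivative and one factor $\rho$, and the parabolic theory in the space with weight $\rho$ supplies both.
Two published results are used for existence: the weighted resolvent estimate for the ordinary Stokes operator \cite{FS97} and the Tanabe-Sobolevskii theorem \cite{Pa,Ta}.
We need \cite{HR14} only to identify the right-hand side of \eqref{conj} with the known operator $T(t,s)$.

The change of variables is not new.
It goes back to Inoue and Wakimoto \cite{IW77} and, written in the inertial frame, it is the local transformation by which Cumsille and Tucsnak \cite{CT06} and Dintelmann, Geissert and Hieber \cite{DGH09} obtained strong solutions in unweighted spaces.
It is mentioned in the introduction of \cite{AH} as a different formulation of the problem.
For domains with moving boundary, conjugated Helmholtz projections appear in Saal \cite{Sa06}, parabolic evolution operators in Farwig, Kozono, Tsuda and Wegmann \cite{FKTW}, and weighted spaces in Farwig and Tsuda \cite{FT}.
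What we add is the observation that, in the space with weight $\rho$, the transformation can be undone without losing differentiability in $L^q$.
All our conclusions therefore concern \eqref{ns} itself.

Section \ref{result} states the results and section \ref{auxi} collects the tools.
We prove \eqref{conj} in section \ref{sect-conj} and treat the nonlinear problem in section \ref{sect-ns}.

\section{Main results}
\label{result}

We assume that $\R^3\setminus D$ lies in the open unit ball $B_1$.
The norm of $L^r(D)$ is denoted by $\|\cdot\|_r$.
As usual, $L^q_\sigma(D)$ is the closure in $L^q(D)$ of the class $C^\infty_{0,\sigma}(D)$ of solenoidal test fields, $P$ is the Helmholtz projection onto it, and $A=-P\Delta$ is the Stokes operator.
Throughout the paper
\begin{equation}
3/2<q<\infty,\qquad 0\leq\alpha<3-3/q.
\label{exp}
\end{equation}
The values $\alpha=0$ and $\alpha=1$ are always allowed, and only these are needed for \eqref{ns}.
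Let $W^{k,r}_\alpha$ be the space of fields on $D$ with finite norm
\[
|u|_{k,r}=\sum_{j=0}^k\|\rho^\alpha\nabla^ju\|_r .
\]
We abbreviate $|u|_k=|u|_{k,q}$ and $L^q_\alpha=W^{0,q}_\alpha$, and set
\[
X_\alpha=L^q_\sigma(D)\cap L^q_\alpha,\qquad
\cD_\alpha=\{u\in X_\alpha\cap W^{2,q}_\alpha;\; u|_{\partial D}=0\},
\]
with norms $|\cdot|_0$ and $|\cdot|_2$, respectively.
The regularity space of \cite{HR14,AH} is $Y_q(D)=\{u\in\cD_0;\;\rho\nabla u\in L^q(D)\}$.
It contains $\cD_1$ with continuous embedding, and on it the linearized operator is
\[
L(t)u=Au-P[V(t),u].
\]

All times lie in $[0,1]$.
For the linear theory we suppose that
\begin{equation}
|\eta(t)|+|\omega(t)|\leq m,\qquad
|\eta(t)-\eta(s)|+|\omega(t)-\omega(s)|\leq m|t-s|^\theta
\label{hoe}
\end{equation}
for some $m\geq0$ and $\theta\in(0,1]$.
We recall the following from \cite{HR14}; see \cite[Proposition 2.1]{Hi20} for this formulation.

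\begin{proposition}[\cite{HR14}]
Under \eqref{hoe}, the family $\{L(t)\}$ generates a strongly continuous evolution operator $\{T(t,s)\}_{0\leq s\leq t\leq1}$ on $L^q_\sigma(D)$.
For $f\in Y_q(D)$, the function $T(t,\cdot)f$ belongs to $C^1([0,t];L^q_\sigma(D))$ and $\partial_sT(t,s)f=T(t,s)L(s)f$.
\label{HR}
\end{proposition}

Fix $\phi\in C_0^\infty(\R^3)$ with support in $\{|x|<2\}$ and $\phi=1$ in $B_1$, and put
\[
b=\frac12\operatorname{rot}\big\{\phi(x)\big(\eta(t)\times x-|x|^2\omega(t)\big)\big\},\qquad a=V-b.
\]
Both fields are solenoidal, $b$ has compact support, and $a=0$ in $B_1$.
Define the flow $\Phi_t$, its Jacobian matrix $J$ and the operator $S(t)$ by
\begin{equation}
\begin{split}
&\partial_t\Phi_t(y)=-a(\Phi_t(y),t),\qquad \Phi_0(y)=y,\qquad J(y,t)=\nabla\Phi_t(y),\\
&\big(S(t)w\big)(\Phi_t(y))=J(y,t)w(y).
\end{split}
\label{S}
\end{equation}
Note that $S(0)=I$.
Our linear result reads as follows.

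\begin{theorem}
Assume \eqref{exp} and \eqref{hoe}.
The operators
\begin{equation}
\cA(t)w=S(t)^{-1}\big(AS(t)w-P[b(t),S(t)w]\big),\qquad w\in\cD_\alpha,
\label{gen}
\end{equation}
generate an evolution operator $U(t,s)$ of parabolic type on $X_\alpha$, and \eqref{conj} holds on $X_\alpha$.
Consequently, $T(t,s)$ is strongly continuous on $X_\alpha$, and for $f\in X_\alpha$ we have $T(\cdot,s)f\in C((s,1];\cD_\alpha)$ and
\begin{equation}
|T(t,s)f|_k\leq C(t-s)^{-k/2}|f|_0\qquad(k=0,1,2)
\label{T-est}
\end{equation}
with $C=C(m,\theta,q,\alpha,D)$.
If $f\in X_1$, then $v=T(\cdot,s)f$ belongs to $C^1((s,1];L^q_\sigma(D))$ and satisfies $\partial_tv+L(t)v=0$.
\label{linear}
\end{theorem}

We turn to \eqref{ns}.
Suppose that $\eta,\omega\in C^1((0,1];\R^3)$ and that, for some $\gamma\in[0,1)$ and $\vartheta\in(0,1]$, the quantities
\begin{equation}
\begin{split}
m_0&=\sup_{0<t\leq1}\big(|\eta(t)|+|\omega(t)|\big)+\sup_{0<t\leq1}t^\gamma\big(|\eta'(t)|+|\omega'(t)|\big),\\
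m_1&=m_0+m_0^2+\sup_{t/2<\tau<t\leq1}
\frac{\tau^{\gamma+\vartheta}\big(|\eta'(t)-\eta'(\tau)|+|\omega'(t)-\omega'(\tau)|\big)}{(t-\tau)^\vartheta}
\end{split}
\label{m01}
\end{equation}
are finite.
These are the hypotheses of \cite{AH}, restricted to $(0,1]$.
They imply that $\eta$ and $\omega$ extend to $t=0$ and satisfy \eqref{hoe} with $\theta=1-\gamma$ and $m=m_0/(1-\gamma)$.
For $v=u-b$ and $v_0=u_0-b(0)$, problem \eqref{ns} becomes
\begin{equation}
\partial_tv+L(t)v=P\big\{F-(v+b)\cdot\nabla(v+b)\big\},\qquad v(0)=v_0,
\label{ns-evo}
\end{equation}
where $F=\Delta b+[V,b]-\partial_tb$.
Its integral form is
\begin{equation}
v(t)=T(t,0)v_0+\int_0^tT(t,s)P\big\{F-(v+b)\cdot\nabla(v+b)\big\}(s)\,ds.
\label{ns-int}
\end{equation}
For $j\in\{0,1\}$ and $r\in[q,\infty]$ we write
\[
\beta=\beta(j,r)=\frac j2+\frac32\Big(\frac1q-\frac1r\Big).
\]

\begin{theorem}
Let $q\in(3,\infty)$, let the quantities \eqref{m01} be finite, and let $v_0\in X_1$.
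There is $\cT_0\in(0,1]$, determined by $\|\rho v_0\|_q$, $m_0$, $q$, $\gamma$ and $D$, such that \eqref{ns-evo} has a solution
\begin{equation}
v\in C([0,\cT_0];X_1)\cap C^1((0,\cT_0];L^q_\sigma(D))\cap C((0,\cT_0];\cD_1).
\label{class}
\end{equation}
For $j\in\{0,1\}$, $r\in[q,\infty]$ and $0<t\leq\cT_0$ it satisfies
\begin{gather}
t^\beta\|\rho\nabla^jv(t)\|_r\leq C\big(\|\rho v_0\|_q+m_0\big),\label{est0}\\
\lim_{t\to0}t^\beta\|\rho\nabla^jv(t)\|_r=0\qquad\mbox{if $(j,r)\neq(0,q)$},\label{est1}\\
t\|\partial_tv(t)\|_q+t\|\rho\nabla^2v(t)\|_q\leq C'\big(\|\rho v_0\|_q+m_1\big),\label{est2}
\end{gather}
with $C=C(m_0,q,r,\gamma,D)$ and $C'=C'(m_0,q,\vartheta,\gamma,D)$.
Moreover, $v$ is the only solution of \eqref{ns-int} in the class
\begin{equation}
v\in L^\infty(0,\cT_0;L^q_\sigma(D)),\qquad t^{1/2}\nabla v\in L^\infty(0,\cT_0;L^q(D)).
\label{uni}
\end{equation}
\label{main}
\end{theorem}

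\begin{remark}
Theorem \ref{main} contains \cite[Theorem 2.5]{AH}.
Indeed, \eqref{class} gives $\|\rho(v(t)-v_0)\|_q\to0$ as $t\to0$ and $v\in C((0,\cT_0];Y_q(D))$, hence $L(\cdot)v\in C((0,\cT_0];L^q_\sigma(D))$.
Since $C$ depends on $m_0$, the term $m_0$ in \eqref{est0} may be replaced by $1$.
The weight on $\nabla^2v$ and the continuity with values in $\cD_1$ are not in \cite{AH}.
\end{remark}

\begin{remark}
For $q>3/2$, Theorem \ref{linear} settles two points left open in \cite[Section 2]{AH}: the strong continuity of $T(t,s)$ on $X_\alpha$, see also \cite[Remark 2.1]{As}, and the continuity of $T(\cdot,s)f$ in $Y_q(D)$ for $f\in X_1$.
We neither use nor reprove the remaining linear results of \cite{AH}, such as Theorem 2.4 there on general forces.
\end{remark}

\section{Some auxiliary results}
\label{auxi}

Under \eqref{exp}, $\rho^{\alpha q}$ is a Muckenhoupt weight, so the following is a special case of the results of Farwig and Sohr \cite[Theorems 1.2, 1.3, 1.5 and Corollary 4.4]{FS97}.
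Spaces are complexified when resolvents are discussed.

\begin{lemma}[\cite{FS97}]
The class $C^\infty_{0,\sigma}(D)$ is dense in $X_\alpha$.
The projection $P$ is bounded on $L^q_\alpha$, with range $X_\alpha$ and kernel $\{\nabla p\in L^q_\alpha;\;p\in L^q_{\rm loc}(\overline D)\}$.
For $\operatorname{Re}\lambda\geq1$, the operator $\lambda+A:\cD_\alpha\to X_\alpha$ is bijective and
$|\lambda||u|_0+|u|_2\leq C|(\lambda+A)u|_0$.
\label{FS}
\end{lemma}

The derivatives of $(1+|x|^2)^{\alpha/2}$ are bounded by multiples of this function.
Thus the Gagliardo-Nirenberg inequalities, applied to $(1+|x|^2)^{\alpha/2}u$, give
\begin{equation}
|u|_{j,r}\leq C|u|_0^{1-\beta}|u|_2^\beta\quad(\beta<1),\qquad
\|u\|_\infty\leq C|u|_0^{1-3/q}|u|_1^{3/q}\quad(q>3).
\label{GN}
\end{equation}

We say that a family $\cA(t):\cD_\alpha\to X_\alpha$, $0\leq t\leq1$, is parabolic if there are $\lambda_0\geq1$, $M>0$ and $\theta\in(0,1]$ such that, whenever $\operatorname{Re}\lambda\geq\lambda_0$, the operator $\lambda+\cA(t)$ is bijective and
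\begin{gather}
|\lambda||u|_0+|u|_2\leq M|(\lambda+\cA(t))u|_0,\label{P1}\\
|\cA(t)u|_0\leq M|u|_2,\qquad|(\cA(t)-\cA(s))u|_0\leq M|t-s|^\theta|u|_2.\label{P2}
\end{gather}
The next lemma is the Tanabe-Sobolevskii theorem, applied to $\lambda_0+\cA(t)$; see \cite[Chapter 5, Theorems 6.1 and 7.1]{Pa} or \cite[Section 5.2]{Ta}.

\begin{lemma}[\cite{Pa,Ta}]
A parabolic family generates a strongly continuous evolution operator $U(t,s)$ on $X_\alpha$, said to be of parabolic type, with the following properties.
\begin{enumerate}
\item
For $f\in X_\alpha$, $h\in\cD_\alpha$ and $s<t$, we have $\partial_sU(t,s)h=U(t,s)\cA(s)h$ and
\[
|U(t,s)f|_0+(t-s)|U(t,s)f|_2\leq C|f|_0,\qquad|U(t,s)h|_2\leq C|h|_2,
\]
where $C$ depends only on $\lambda_0$, $M$ and $\theta$.
\item
If $f\in X_\alpha$ and $g:[s,\cT]\to X_\alpha$ is H\"older continuous, then
$U(t,s)f+\int_s^tU(t,\sigma)g(\sigma)\,d\sigma$
is the unique solution of $\partial_tw+\cA(t)w=g$, $w(s)=f$, in
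$C([s,\cT];X_\alpha)\cap C^1((s,\cT];X_\alpha)\cap C((s,\cT];\cD_\alpha)$.
\end{enumerate}
\label{TS}
\end{lemma}

We need the standard consequences for forces which are singular at $t=0$, and include the proof to keep track of the constants.
Put
\[
|u|_{(t)}=|u|_0+t^{1/2}|u|_1 .
\]
Whenever $\delta$ appears below, it is understood that $t/2<\tau<t$ and $\delta=(t-\tau)/t$.

\begin{lemma}
Let $U(t,s)$ be as in Lemma \ref{TS}, $\cT\in(0,1]$, $\kappa\in[0,1)$ and $w_0\in X_\alpha$.
Let $g\in C((0,\cT];X_\alpha)$ satisfy $|g(t)|_0\leq Nt^{-\kappa}$, and set
\[
w(t)=U(t,0)w_0+\int_0^tU(t,\sigma)g(\sigma)\,d\sigma,\qquad R=|w_0|_0+N\cT^{1-\kappa}.
\]
The following hold for $0<t\leq\cT$, with constants independent of $\cT$.
\begin{enumerate}
\item
If $\beta<1$, then $t^\beta|w(t)|_{j,r}\leq CR$.
If $0<\beta<1$, then $t^\beta|w(t)|_{j,r}\to0$ as $t\to0$.
\item
$w\in C([0,\cT];X_\alpha)$ and $|w(t)-w(\tau)|_{(t)}\leq CR\,\delta^{1/4}$.
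\item
If $t|g(t)-g(\tau)|_0\leq N'\delta^\mu$ for some $\mu\in(0,1]$, then $w$ belongs to $C^1((0,\cT];X_\alpha)\cap C((0,\cT];\cD_\alpha)$, solves $\partial_tw+\cA(t)w=g$, and
\[
t|\partial_tw(t)|_0+t|w(t)|_2\leq C(R+N').
\]
\end{enumerate}
\label{duha}
\end{lemma}

\begin{proof}
1. Lemma \ref{TS} and \eqref{GN} give
\begin{equation}
|U(t,s)f|_{j,r}\leq C(t-s)^{-\beta}|f|_0.
\label{U-est}
\end{equation}
So the integral term is at most $CNt^{1-\kappa-\beta}$ in the norm $|\cdot|_{j,r}$, which proves the bound.
For $w_0\in\cD_\alpha$, the function $U(t,0)w_0$ stays bounded in $\cD_\alpha$ and the limit follows.
The general case is obtained by density and \eqref{U-est}.

2. Let $\sigma<\tau$ and $e=U(t,\sigma)f-U(\tau,\sigma)f$.
Since $|\partial_tU(t,\sigma)f|_0\leq C(t-\sigma)^{-1}|f|_0$, we have
\[
|e|_0\leq C\min\Big\{1,\frac{t-\tau}{\tau-\sigma}\Big\}|f|_0,\qquad|e|_2\leq\frac{C|f|_0}{\tau-\sigma}.
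\]
We use $\min\{1,x\}\leq x^{1/4}$ for $|e|_0$, and $\min\{1,x\}\leq x^{1/2}$ together with \eqref{GN} for $|e|_1$, to get
$|e|_{(t)}\leq Ct^{1/2}(t-\tau)^{1/4}(\tau-\sigma)^{-3/4}|f|_0$.
Hence
\begin{align*}
|w(t)-w(\tau)|_{(t)}
&\leq Ct^{1/2}(t-\tau)^{1/4}\Big(\tau^{-3/4}|w_0|_0+N\int_0^\tau(\tau-\sigma)^{-3/4}\sigma^{-\kappa}\,d\sigma\Big)\\
&\quad+CNt^{1/2}\int_\tau^t(t-\sigma)^{-1/2}\sigma^{-\kappa}\,d\sigma
\;\leq\;CR\,\delta^{1/4}.
\end{align*}
Continuity at $t=0$ holds because the integral term is $O(t^{1-\kappa})$ in $X_\alpha$.

3. The regularity and the equation follow from Lemma \ref{TS} on each interval $[s,\cT]$ with $s>0$.
Fix $t$, and put $s=t/2$ and $h=(\lambda_0+\cA(t))^{-1}g(t)$, so that $|h|_2\leq CR/t$.
Since $\int_s^tU(t,\sigma)\cA(\sigma)h\,d\sigma=h-U(t,s)h$, we have
\begin{align*}
w(t)&=U(t,s)w(s)+h-U(t,s)h\\
&\quad+\int_s^tU(t,\sigma)\big\{g(\sigma)-g(t)+(\cA(t)-\cA(\sigma))h+\lambda_0h\big\}\,d\sigma.
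\end{align*}
By item 1 of Lemma \ref{TS}, \eqref{P2} and $|w(s)|_0\leq CR$,
\[
|w(t)|_2\leq\frac{CR}t+C\int_s^t\Big\{\frac{N'(t-\sigma)^{\mu-1}}{t^{1+\mu}}+(t-\sigma)^{\theta-1}|h|_2\Big\}\,d\sigma\leq\frac{C(R+N')}t.
\]
The equation gives the same bound for $|\partial_tw(t)|_0$.
\end{proof}

\section{Conjugation of the evolution operator}
\label{sect-conj}

In this section we assume \eqref{hoe}, and constants depend on $\eta$ and $\omega$ only through $m$ and $\theta$.
The field $a$ satisfies $|a|\leq C\rho$ and $|\nabla^ka|\leq C_k$ for $k\geq1$.
Therefore $\Phi_t$ is a smooth diffeomorphism of $\R^3$, and $\det J=1$ because $\operatorname{div}a=0$.
It fixes $B_1$ pointwise and so maps $D$ onto itself.
Gronwall's inequality, applied to the flow equation in \eqref{S}, to
\begin{equation}
\partial_tJ=-(\nabla a)(\Phi_t,t)\,J
\label{J}
\end{equation}
and to the spatial derivatives of \eqref{J}, shows that $C^{-1}\rho\leq\rho\circ\Phi_t\leq C\rho$ and that $\nabla^kJ$ and $\partial_t\nabla^kJ$ are bounded on $\R^3\times[0,1]$ for every $k\geq0$.

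Call a coefficient \emph{regular} if it is a fixed polynomial in the entries of $J$ and their spatial derivatives.
A regular coefficient is Lipschitz continuous in $t$ with values in $L^\infty(\R^3)$.
The entries of $J^{-1}$ are regular by Cramer's rule.
In the variable $y$, the derivative $\partial_{x_i}$ becomes $\sum_k(J^{-1})_{ki}\partial_{y_k}$.
It follows that $S(t)^{-1}\Delta S(t)$ is a second order differential operator with regular coefficients, and that
\begin{gather}
S(t)^{-1}\nabla p=\Gamma(t)\nabla(p\circ\Phi_t),\qquad\Gamma=(J^\top J)^{-1},\label{grad}\\
S(t)^{-1}\big(S(t)u\cdot\nabla S(t)w\big)=J^{-1}(u\cdot\nabla)(Jw)=:B_t(u,w).\label{B}
\end{gather}

For $h\in C_0^\infty(\R^3)$, the field $S(t)^{-1}h=J^{-1}(h\circ\Phi_t)$ is supported in a fixed ball.
Since $|\partial_t\Phi_t|\leq C\rho$, we see that
\begin{equation}
t\mapsto S(t)^{-1}h\quad\mbox{is Lipschitz continuous in $W^{1,\infty}(D)\cap W^{1,q}_\alpha$}.
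\label{test}
\end{equation}

\begin{lemma}
\begin{enumerate}
\item
The operators $S(t)^{\pm1}$ are uniformly bounded on $W^{k,r}_\alpha$ for $k\leq2$ and $r\in[q,\infty]$, and strongly continuous in $t$ if $r=q$.
They preserve $X_\alpha$ and $\cD_\alpha$.
\item
The map $t\mapsto P(t):=S(t)^{-1}PS(t)$ is Lipschitz continuous in the operator norm of $L^q_\alpha$.
\item
Let $I\subset[0,1]$ be an interval and $w\in C^1(I;L^q(D))\cap C(I;W^{1,q}_1)$.
Then $Sw\in C^1(I;L^q(D))$ and
\begin{equation}
\partial_t(Sw)=S\partial_tw+[a,Sw].
\label{dS}
\end{equation}
\end{enumerate}
\label{lem-S}
\end{lemma}

\begin{proof}
1. The bounds follow from the chain rule, $\det J=1$ and $\rho\circ\Phi_t\simeq\rho$.
Strong continuity is clear on restrictions to $D$ of fields in $C_0^\infty(\R^3)$, and these are dense in $W^{k,q}_\alpha$.
For $\psi\in C_0^\infty(D)$ we have
\[
\int_DS(t)w\cdot\nabla\psi\,dx=\int_Dw\cdot\nabla(\psi\circ\Phi_t)\,dy.
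\]
Thus $S(t)$ is a bijection of $C^\infty_{0,\sigma}(D)$, and hence of $X_\alpha$.
The boundary condition is preserved because $S(t)w=w$ in $D\cap B_1$.

2. The projections $P(t)$ are uniformly bounded and have the common range $X_\alpha$.
By \eqref{grad}, the kernel of $P(t)$ consists of the fields $\Gamma(t)\nabla p$ with $\nabla p\in L^q_\alpha$.
Given $f\in L^q_\alpha$, write $f=P(s)f+\Gamma(s)\nabla p$, where $|\nabla p|_0\leq C|f|_0$.
Applying $P(t)$ gives
\[
P(t)f-P(s)f=P(t)\Gamma(s)\nabla p=P(t)\big(\Gamma(s)-\Gamma(t)\big)\nabla p,
\]
and the entries of $\Gamma$ are regular.

3. Let $h\in C_0^\infty(\R^3)$ and $z=S(t)h$.
Differentiating $z(\Phi_t(y),t)=J(y,t)h(y)$ in $t$ and using \eqref{J}, we find $\partial_tz-a\cdot\nabla z=-z\cdot\nabla a$.
Therefore
\[
S(t)h-S(s)h=\int_s^t[a(\sigma),S(\sigma)h]\,d\sigma.
\]
The map $z\mapsto[a(\sigma),z]$ is bounded from $W^{1,q}_1$ to $L^q(D)$ and continuous in $\sigma$ in the operator norm.
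So the formula extends by density to $h\in W^{1,q}_1$, with an integrand continuous in $L^q(D)$.
The product rule now gives \eqref{dS}, whose right-hand side is continuous in $L^q(D)$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{linear}}.
We first check that the family \eqref{gen} is parabolic.
By Lemma \ref{FS} and \eqref{GN},
\[
|P[b(t),u]|_0\leq C|u|_1\leq C|\lambda|^{-1/2}|(\lambda+A)u|_0\qquad(u\in\cD_\alpha,\;\operatorname{Re}\lambda\geq1).
\]
Choose $\lambda_0\geq1$ with $C\lambda_0^{-1/2}\leq1/2$.
A Neumann series shows that, for $\operatorname{Re}\lambda\geq\lambda_0$, the operator $\lambda+A-P[b(t),\cdot]$ is bijective and satisfies \eqref{P1}.
By item 1 of Lemma \ref{lem-S}, the same is true of the similar operator $\lambda+\cA(t)$.

Next, with $\widetilde b(t)=S(t)^{-1}b(t)$, formula \eqref{B} gives
\[
\cA(t)w=-P(t)\big\{S(t)^{-1}\Delta S(t)w+B_t(\widetilde b,w)-B_t(w,\widetilde b)\big\}.
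\]
The field $b$ is a combination of six fixed test fields, with the components of $\eta$ and $\omega$ as coefficients.
By \eqref{hoe} and \eqref{test}, $\widetilde b$ is H\"older continuous of order $\theta$ in $W^{1,\infty}(D)$.
Thus the differential operator in braces has coefficients of class $C^{0,\theta}([0,1];L^\infty(D))$, and item 2 of Lemma \ref{lem-S} yields \eqref{P2}.
Lemma \ref{TS} now provides $U(t,s)$ on $X_\alpha$.
By the uniqueness in that lemma, it is the restriction of the one on $X_0$.

Let $w\in C^1(I;X_1)\cap C(I;\cD_1)$ and $v=Sw$.
Both $\partial_tv$ and $S\partial_tw$ lie in $L^q_\sigma(D)$, so $[a,v]=P[a,v]$ by \eqref{dS}.
Since $V=a+b$, we obtain
\begin{equation}
\partial_tv+L(t)v=S\partial_tw+Av-P[b,v]=S(t)\big(\partial_tw+\cA(t)w\big).
\label{key}
\end{equation}
Take $f\in X_1$ and $w(t)=U(t,s)S(s)^{-1}f$.
Then $v$ is of class $C^1$ on $(s,1]$ with values in $L^q_\sigma(D)$, lies in $Y_q(D)$ for $t>s$, solves $\partial_tv+L(t)v=0$, and tends to $f$ as $t\to s$.
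By Proposition \ref{HR}, $T(t,\sigma)v(\sigma)$ has zero derivative in $\sigma\in(s,t)$, whence $v(t)=T(t,s)f$.
This proves the last assertion and \eqref{conj} on $X_1$.
By density, \eqref{conj} holds on $X_0$, and hence on every $X_\alpha$.
The remaining assertions follow from Lemma \ref{TS}, \eqref{U-est} and item 1 of Lemma \ref{lem-S}.
\hfill$\Box$

\section{Navier-Stokes flow}
\label{sect-ns}

We now follow the scheme of Fujita and Kato \cite{FK64,Ka84} under the assumptions of Theorem \ref{main}.
Constants may depend on $m_0$, $q$, $\gamma$ and $D$.
They depend on $r$ or $\vartheta$ only where indicated, and never on $m_1$ or $v_0$.
Set
\[
\kappa=\max\Big\{\gamma,\;\frac12+\frac3{2q}\Big\}<1.
\]
By \eqref{GN}, $\|u\|_\infty\leq Ct^{-3/(2q)}|u|_{(t)}$.
Since $B_t$ has regular coefficients, it follows that
\begin{equation}
\begin{split}
|u\cdot\nabla w|_0+|B_t(u,w)|_0&\leq Ct^{-\kappa}|u|_{(t)}|w|_{(t)},\\
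|B_t(u,w)-B_\tau(u,w)|_0&\leq C\delta\,t^{-\kappa}|u|_{(t)}|w|_{(t)}.
\end{split}
\label{bil}
\end{equation}

\begin{proposition}
For any $\cT_0\in(0,1]$, equation \eqref{ns-int} has at most one solution in the class \eqref{uni}.
\label{prop-uni}
\end{proposition}

\begin{proof}
We take $\alpha=0$, and suprema are essential ones.
For two solutions $v_1$ and $v_2$, the functions $|v_i(t)+b(t)|_{(t)}$ and $d(t)=|v_1(t)-v_2(t)|_{(t)}$ are bounded.
Let $t_*\in[0,\cT_0]$ be maximal such that $d=0$ a.e.\ on $(0,t_*)$, and suppose $t_*<\cT_0$.
By \eqref{T-est} and \eqref{bil},
\[
d(t)\leq C_*t^{1/2}\int_{t_*}^t(t-s)^{-1/2}s^{-\kappa}d(s)\,ds\qquad(t_*<t<\cT_0),
\]
where $C_*$ depends on the two solutions.
Hence the supremum of $d$ over $(t_*,t_*+\varepsilon)$ is at most $c_\varepsilon$ times itself, with $c_\varepsilon=CC_*\varepsilon^{1-\kappa}$ if $t_*=0$ and $c_\varepsilon=2C_*t_*^{-\kappa}\varepsilon^{1/2}$ otherwise.
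For small $\varepsilon$ this supremum vanishes, contrary to the choice of $t_*$.
\end{proof}

From now on $\alpha=1$.
By \eqref{conj} and \eqref{B}, the function $v=Sw$ solves \eqref{ns-int} if
\begin{equation}
w(t)=(\Psi w)(t):=U(t,0)v_0+\int_0^tU(t,s)G(s,w(s))\,ds,
\label{w-int}
\end{equation}
where
\[
G(t,w)=P(t)\big\{\widetilde F(t)-B_t\big(w+\widetilde b(t),w+\widetilde b(t)\big)\big\},\qquad\widetilde F(t)=S(t)^{-1}F(t).
\]
The field $F$ is a combination of finitely many fixed test fields.
Its coefficients are components of $(\eta,\omega)$, products of two such components, and components of $(\eta',\omega')$.
Moreover, $|\eta(t)-\eta(\tau)|+|\omega(t)-\omega(\tau)|\leq2m_0\delta$.
Thus \eqref{m01} and \eqref{test} give
\begin{gather}
|\widetilde b(t)|_1+t^\kappa|\widetilde F(t)|_0\leq Cm_0,\label{data0}\\
|\widetilde b(t)-\widetilde b(\tau)|_1\leq Cm_0\delta,\qquad
t|\widetilde F(t)-\widetilde F(\tau)|_0\leq Cm_1\delta^\vartheta.\label{data1}
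\end{gather}
Put $K=\|\rho v_0\|_q+m_0$, and let $E_\cT$ be the Banach space of all $w\in C((0,\cT];X_1\cap W^{1,q}_1)$ with finite norm
$\|w\|=\sup_{0<t\leq\cT}|w(t)|_{(t)}$.

\begin{proposition}
There is $C_0=C_0(m_0,q,\gamma,D)\geq1$ with the following property.
If $\cT_0\in(0,1]$ satisfies
\begin{equation}
9C_0^2K\,\cT_0^{1-\kappa}\leq1,
\label{time}
\end{equation}
then \eqref{w-int} has a solution $w\in E_{\cT_0}$ with $\|w\|\leq2C_0K$.
\label{prop-ex}
\end{proposition}

\begin{proof}
Let $\cT\in(0,1]$ and $w\in E_\cT$.
The function $G(\cdot,w(\cdot))$ is continuous on $(0,\cT]$ with values in $X_1$, and by \eqref{bil} and \eqref{data0},
\begin{equation}
|G(t,w(t))|_0\leq Ct^{-\kappa}\big\{m_0+(\|w\|+K)^2\big\}.
\label{G}
\end{equation}
Items 1 and 2 of Lemma \ref{duha} show that $\Psi$ maps $E_\cT$ into itself and, together with the bilinearity of $B_t$, that
\begin{align*}
\|\Psi w\|&\leq C_0K+C_0\cT^{1-\kappa}(\|w\|+K)^2,\\
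\|\Psi w_1-\Psi w_2\|&\leq C_0\cT^{1-\kappa}(\|w_1\|+\|w_2\|+K)\|w_1-w_2\|
\end{align*}
for some $C_0\geq1$.
If $\cT=\cT_0$ satisfies \eqref{time}, then $\Psi$ maps the closed ball of radius $2C_0K$ into itself and has Lipschitz constant at most $5/9$ there.
\end{proof}

\noindent
{\it Proof of Theorem \ref{main}}.
Let $\cT_0$ be the largest number in $(0,1]$ satisfying \eqref{time}, and let $w$ be the solution from Proposition \ref{prop-ex}.
Set $g(t)=G(t,w(t))$ and $v=Sw$.
By \eqref{G} and \eqref{time}, Lemma \ref{duha} applies to $w$ with $N=C(m_0+K^2)$ and $R\leq CK$.
Since $q>3$, we have $\beta<1$ for all $j\in\{0,1\}$ and $r\in[q,\infty]$.
Items 1 and 2 of that lemma and item 1 of Lemma \ref{lem-S} therefore give \eqref{est0} and \eqref{est1}, with constants depending on $r$, as well as $v\in C([0,\cT_0];X_1)$ and $v(0)=v_0$.

By item 2 of Lemma \ref{duha}, \eqref{data0} and \eqref{data1}, the function $z=w+\widetilde b$ satisfies
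\[
|z(t)|_{(t)}+|z(\tau)|_{(t)}\leq CK,\qquad|z(t)-z(\tau)|_{(t)}\leq CK\delta^{1/4}.
\]
We combine this with \eqref{bil}, \eqref{data0}, \eqref{data1} and the Lipschitz continuity of $P(t)$.
With $\mu=\min\{1/4,\vartheta\}$, we obtain
\[
t|g(t)-g(\tau)|_0\leq C\big(m_1+t^{1-\kappa}K^2\big)\delta^\mu\leq C(m_1+K)\delta^\mu,
\]
where the last step uses \eqref{time}.
By item 3 of Lemma \ref{duha}, $w$ belongs to $C^1((0,\cT_0];X_1)\cap C((0,\cT_0];\cD_1)$ and solves $\partial_tw+\cA(t)w=g$, with
\[
t|\partial_tw(t)|_0+t|w(t)|_2\leq C'(K+m_1)\leq2C'\big(\|\rho v_0\|_q+m_1\big),
\]
where $C'$ also depends on $\vartheta$.

Lemma \ref{lem-S} now gives \eqref{class}, and \eqref{key} shows that $v$ solves \eqref{ns-evo}.
By \eqref{dS},
\[
\|\partial_tv\|_q+\|\rho\nabla^2v\|_q\leq C\big(|\partial_tw|_0+|w|_2\big),
\]
which proves \eqref{est2}.
Finally, $v$ solves \eqref{ns-int} by construction and lies in the class \eqref{uni} by \eqref{est0}, so its uniqueness follows from Proposition \ref{prop-uni}.
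\hfill$\Box$

\end{document}
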